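\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propn}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cory}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{eg}{Example}
\newtheorem*{egs}{Examples}
\numberwithin{equation}{section}

\newcommand\bbz{\mathbb Z}
\newcommand\fkg{\mathfrak g}
\newcommand\cm{\mathcal M}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\ep{\epsilon}
\newcommand\wt{\operatorname{wt}}
\newcommand\ee[1]{\tilde e_{#1}}
\newcommand\ff[1]{\tilde f_{#1}}
\newcommand\gs{\geqslant}
\newcommand\ls{\leqslant}
\newcommand\lan{\langle}
\newcommand\ran{\rangle}
\newcommand\zero{\mathbf o}
\newcommand\step[1]{\medskip\noindent\textbf{Step #1.}}

\begin{document}

\title{Biorders and Kashiwara's monomial and lattice\\ models for crystals}
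\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every symmetrisable Kac--Moody algebra, we find all the parameters for which Kashiwara's monomial crystal models the highest-weight crystals $B(\la)$, and all the parameters for which his lattice crystal models $B(\infty)$. This solves two problems posed by Kashiwara in 2002, and confirms his prediction in type $A^{(1)}_1$.
\end{abstract}

\section{Introduction}

Let $\fkg$ be a symmetrisable Kac--Moody algebra with Cartan matrix $(a_{ij})_{i,j\in I}$. Kashiwara \cite{k91} attached a crystal $B(\la)$ to each integrable highest-weight $U_q(\fkg)$-module, and a crystal $B(\infty)$ to the negative half of $U_q(\fkg)$. To calculate with these crystals one needs concrete models, and the note \cite{kreal} describes two which work for every $\fkg$. The \emph{monomial crystal}, a variant of a construction of Nakajima \cite{nak}, depends on integers $c_{ij}$ subject to $c_{ij}+c_{ji}=1$. The \emph{lattice crystal} depends on linear forms $\ell_i$ on the root lattice, subject to a similar restriction. The restrictions ensure that for any two colours $i,j$ the crystal is a tensor product of elementary crystals, and this is how Kashiwara shows that the models are correct.

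He noticed, however, that the restrictions do not always seem to be needed. In type $A_1^{(1)}$, computer experiments led him to expect that $c_{ij}+c_{ji}\gs1$ is enough. In the same type, the theory of perfect crystals \cite{kkm} supplies one lattice model which breaks the restriction on the $\ell_i$. He therefore asked for the true conditions on the parameters \cite[Problems 2 and 4]{kreal}.

In this paper we solve both problems. The answer is that Kashiwara's restrictions cannot be relaxed on an edge of the Dynkin diagram of type $A_2$, $B_2$ or $G_2$, while on an edge with $a_{ij}a_{ji}\gs4$ there are infinitely many further solutions, described by simple inequalities. The other questions in \cite{kreal} are not considered here. The closest earlier work that we know of is by Tingley \cite{ting} and Sam and Tingley \cite{st}. They study monomial crystals with other values of $c_{ij}+c_{ji}$, but they alter the definition of the operators to match, so their crystals are not the ones in Kashiwara's problem.

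Our method comes from Fayers's work on partition models for the basic $\widehat{\mathfrak{sl}}_n$-crystal \cite{fay}. There too the rank $2$ subcrystals fail to be tensor products, because the signatures for the two colours are read in different orders. Fayers's idea is to allow two orders which can disagree in one direction only, a structure which he calls a \emph{biorder}, and to identify the resulting crystals by a recognition theorem in place of an explicit isomorphism. Our starting point is that the inequality $c_{ij}+c_{ji}\gs1$ is exactly the biorder axiom. The recognition theorems used in \cite{fay}, due to Stembridge \cite{stem} and to Danilov, Karzanov and Koshevoy \cite{dkk}, apply in simply-laced types, so we prove one which is valid for every Cartan matrix of rank $2$. It takes the form of an identity between the two string parametrisations of an element. The coefficients are ratios of Chebyshev polynomials, familiar in rank $2$ from \cite{lit,nz,bbo}. The identity says that two inequalities hold and one of them is an equality, a pattern which also occurs in the definition of rank $2$ affine MV polytopes \cite{bdkt}.

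The two main theorems are stated in Section \ref{mainsec}, and Section \ref{backsec} collects the known results that we use. Section \ref{balsec} introduces the identity just mentioned. In Section \ref{biosec}, which contains most of the work, we prove it for crystals built from biorders. We deduce in Section \ref{suffsec} that our conditions are sufficient, and show in Section \ref{necsec} that they are necessary.

\section{The main theorems}\label{mainsec}

We write $\alpha_i$, $h_i$ and $\La_i$ for the simple roots, simple coroots and fundamental weights of $\fkg$, so that $a_{ij}=\lan h_i,\alpha_j\ran$. A \emph{source} in a crystal is an element killed by every $\ee i$. The source of $B(\infty)$ is written $u$.

\subsection{Monomial crystals}\label{monsec}

Choose arbitrary integers $c=(c_{ij})_{i\neq j}$. Let $\cm_c$ be the set of Laurent monomials in commuting variables $Y_i(n)$, for $i\in I$ and $n\in\bbz$, and put
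\[A_i(n)=Y_i(n)Y_i(n+1)\prod_{j\neq i}Y_j(n+c_{ji})^{a_{ji}}.\]
For $M=\prod Y_i(n)^{y_i(n)}$, define
\[\wt(M)=\sum_{i,n}y_i(n)\La_i,\qquad \ep_i(M)=\max_n\Big(-\sum_{m>n}y_i(m)\Big),\qquad\phi_i(M)=\max_n\sum_{m\ls n}y_i(m).\]
The two maxima are attained at the same values of $n$. If $\ep_i(M)>0$, let $\ee iM=A_i(n)M$ for the largest such $n$. If $\phi_i(M)>0$, let $\ff iM=A_i(n)^{-1}M$ for the smallest such $n$; this $n$ satisfies $y_i(n)>0$. In the remaining cases the operators give $0$. When the Cartan matrix is singular, $A_i(n)$ has weight $\alpha_i$ only after pairing with the coroots, so weights in $\cm_c$ are always understood through these pairings.

\begin{thm}\label{mainmon}
The following are equivalent.
\begin{enumerate}
\item For every source $M\in\cm_c$, the connected component containing $M$ is isomorphic to $B(\wt(M))$.
\item The same holds for every monomial $M=Y_i(m)Y_j(n)$ with $i\neq j$.
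\item For all $i\neq j$,
\[c_{ij}+c_{ji}=1\quad\text{if }1\ls a_{ij}a_{ji}\ls3,\qquad\qquad c_{ij}+c_{ji}\gs1\quad\text{if }a_{ij}a_{ji}\gs4.\]
\end{enumerate}
\end{thm}

Kashiwara proved (1) when all the sums $c_{ij}+c_{ji}$ equal $1$ \cite[Theorem 4.3]{kreal}.

\subsection{Lattice crystals}

Let $Q$ be the root lattice, and choose linear forms $\ell_i:Q\to\bbz$ with $\ell_i(\alpha_i)=-1$. The crystal $B_\ell$ has elements $v(\beta)$ for $\beta\in Q$, with
\begin{gather*}
\wt(v(\beta))=\beta,\qquad\ep_i(v(\beta))=\ell_i(\beta),\qquad\phi_i(v(\beta))=\ell_i(\beta)+\lan h_i,\beta\ran,\\
\ee iv(\beta)=v(\beta+\alpha_i),\qquad\ff iv(\beta)=v(\beta-\alpha_i).
\end{gather*}
Say that $\ell$ is \emph{valid} if there is a strict embedding $B(\infty)\to B(\infty)\otimes B_\ell$ taking $u$ to $u\otimes v(0)$. Iterating such an embedding gives a model of $B(\infty)$ by sequences of lattice points.

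\begin{thm}\label{mainlat}
The family $\ell$ is valid if and only if every pair $i\neq j$ satisfies one of the following conditions.
\begin{itemize}
\item[\textup{L1.}] $(\ell_i(\alpha_j),\ell_j(\alpha_i))$ equals $(-a_{ij},0)$ or $(0,-a_{ji})$.
\item[\textup{L2.}] $a_{ij}a_{ji}\gs4$,\quad $-a_{ij}\,\ell_j(\alpha_i)\gs2$\quad and\quad $-a_{ji}\,\ell_i(\alpha_j)\gs2$.
\end{itemize}
\end{thm}

Kashiwara proved that $\ell$ is valid when every pair satisfies L1 \cite[Theorem 5.1]{kreal}.

\begin{egs}
Take $I=\{1,2\}$, and write $(p,q)=(\ell_1(\alpha_2),\ell_2(\alpha_1))$.
\begin{enumerate}
\item In type $A_1^{(1)}$ the valid pairs are $(2,0)$, $(0,2)$ and all pairs of positive integers. The pair $(1,1)$ is the one coming from perfect crystals.
\item In type $A_2^{(2)}$, with $a_{12}=-1$ and $a_{21}=-4$, they are $(1,0)$, $(0,4)$ and all pairs with $p\gs1$ and $q\gs2$.
\end{enumerate}
\end{egs}

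\section{Preliminaries on crystals}\label{backsec}

\subsection{Conventions}

We follow the conventions of \cite{kreal}. In a tensor product, $\ff i$ acts on the left factor of $b\otimes b'$ if $\phi_i(b)>\ep_i(b')$, and $\ee i$ acts on the left factor if $\phi_i(b)\gs\ep_i(b')$; otherwise they act on the right factor. Furthermore,
\begin{align*}
\ep_i(b\otimes b')&=\max\{\ep_i(b),\ \ep_i(b')-\lan h_i,\wt(b)\ran\},\\
\phi_i(b\otimes b')&=\max\{\phi_i(b'),\ \phi_i(b)+\lan h_i,\wt(b')\ran\}.
\end{align*}
In particular,
\begin{equation}\label{right}
\ff i\text{ acts on the right factor of }b\otimes b'\quad\Longleftrightarrow\quad\phi_i(b\otimes b')=\phi_i(b').
\end{equation}
The crystal $B(\infty)\otimes T_\la$ is $B(\infty)$ with its weights shifted by $\la$. A \emph{descendant} of an element is anything other than $0$ obtained from it by a (possibly empty) sequence of operators $\ff i$.

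Suppose $C$ is a crystal in which $\ep_i(b)=\max\{n\mid\ee i^nb\neq0\}$ for all $b$ and $i$. It is \emph{semi-normal} if the corresponding formula holds for $\phi_i$ and $\ff i$, and we say that it is \emph{of Verma type} if $\ff ib$ is never $0$. A component of $C$ is \emph{regular} if it is isomorphic to some $B(\la)$ in the first case, or to some $B(\infty)\otimes T_\la$ in the second.

The crystal $\cm_c$ is semi-normal for every $c$. This is \cite[Proposition 4.1]{kreal} for Kashiwara's parameters, and the general case follows because the effect of $\ee i,\ff i$ on the exponents of the variables $Y_i(n)$ does not involve $c$.

For $J\subseteq I$, we write $C_J$ for the crystal obtained by keeping only the colours in $J$.

\begin{thm}[{\cite[Theorems 2.1 and 2.2]{kreal}, after \cite{kkmmnn}}]\label{rank2}
Let $C$ be semi-normal or of Verma type. Suppose that for each two-element set $J\subseteq I$, every component of $C_J$ containing a source of $C_J$ is regular. Then every component of $C$ containing a source is regular.
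\end{thm}

(In \cite{kreal} the hypothesis is also imposed for $|J|=1$, where it is automatic for our two kinds of crystal.)

\subsection{The crystal $B(\infty)$}\label{binf}

Let $\iota=(i_1,i_2,\dots)$ be a sequence containing each element of $I$ infinitely often, and let $Z_\iota$ be the set of finitely supported integer sequences $z=(z_1,z_2,\dots)$. Put $\wt(z)=-\sum_nz_n\alpha_{i_n}$ and
\[\sigma_n(z)=z_n+\sum_{m>n}a_{i_ni_m}z_m,\qquad\ep_i(z)=\max\{\sigma_n(z)\mid i_n=i\}\gs0.\]
Among the positions $n$ with $i_n=i$ and $\sigma_n(z)=\ep_i(z)$, the operator $\ff i$ adds $1$ at the smallest. If $\ep_i(z)>0$ then $\ee i$ subtracts $1$ at the largest, and otherwise $\ee iz=0$. This makes $Z_\iota$ a crystal of Verma type.

\begin{thm}[\cite{k93,nz}]\label{embed}
The component of $Z_\iota$ containing the zero sequence is isomorphic to $B(\infty)$, and consists of non-negative sequences.
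\end{thm}

\begin{thm}[{\cite[Theorem 5]{k91}}]\label{proj}
For dominant $\la$ there is a map $\pi_\la:B(\infty)\to B(\la)\sqcup\{0\}$ which sends $u$ to the source and commutes with each $\ff i$. It maps $\{b\mid\pi_\la(b)\neq0\}$ bijectively to $B(\la)$. On this set it commutes with each $\ee i$, and $\phi_i(\pi_\la(b))=\phi_i(b)+\lan h_i,\la\ran$.
\end{thm}

\section{Balanced elements}\label{balsec}

In this section and the next we take $I=\{1,2\}$. The letters $i,j$ always stand for the two colours in some order, and we write $a_i=-a_{ij}$.

Define rational numbers $\rho_i(k)$ for $k\gs1$ by
\[\rho_i(1)=a_i,\qquad\rho_i(k+1)=\begin{cases}a_i-1/\rho_j(k)&(\rho_j(k)\neq0)\\0&(\rho_j(k)=0).\end{cases}\]

\begin{lemma}\label{rho}
For each $k$, either $\rho_1(k)=\rho_2(k)=0$, or $\rho_i(k)>\rho_i(k+1)\gs0$ for both $i$. If $a_1a_2\gs4$, then $\rho_i(k)>a_i/2$ for all $i,k$.
\end{lemma}

\begin{proof}
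Suppose $a_1a_2\gs4$. If $\rho_j(k)>a_j/2$, then $\rho_i(k+1)>a_i-2/a_j\gs a_i/2$, so the last statement follows by induction. The sequences decrease strictly because $\rho_i(2)<\rho_i(1)$ and the recursion is strictly increasing. If $a_1a_2\ls3$ and $a_1\ls a_2$, then the pairs $(\rho_1(k),\rho_2(k))$ which precede the first occurrence of $(0,0)$ form the empty list or one of the lists
\[(1,1);\qquad(1,2),(\tfrac12,1);\qquad(1,3),(\tfrac23,2),(\tfrac12,\tfrac32),(\tfrac13,1).\qedhere\]
\end{proof}

Let $b$ lie in a crystal which is semi-normal or of Verma type, and write $E_ib=\ee i^{\ep_i(b)}b$. The \emph{$i$-ascent} of $b$ is the sequence
\[b,\quad E_ib,\quad E_jE_ib,\quad E_iE_jE_ib,\quad\dots,\]
and the \emph{$i$-string} of $b$ is the sequence of exponents $\ep_i(b),\ep_j(E_ib),\dots$ used along it. Let $m_i(k)$ be the total number of times that $\ee i$ is applied in evaluating
\[\underbrace{E_iE_jE_i\cdots}_{k\text{ factors}}\,b,\]
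so that $m_i(0)=0$. Note that it is the \emph{leftmost} factor which is prescribed here, so the numbers
\[g_i(k)=m_i(k)-m_i(k-1)\qquad(k\gs1)\]
compare the two ascents with each other.

\begin{defn}
The element $b$ is \emph{balanced} if the numbers $g_i(k)$ are non-negative, vanish for large $k$, and satisfy
\begin{equation}\label{bal}
\min\big\{\rho_1(k)g_2(k)-g_1(k+1),\ \ \rho_2(k)g_1(k)-g_2(k+1)\big\}=0\qquad\text{for all }k\gs1.
\end{equation}
A source $b_0$ is \emph{good} if each of its descendants is balanced and has both ascents reaching $b_0$.
\end{defn}

\begin{eg}
In type $A_1^{(1)}$ we have $\rho_i(k)=(k+1)/k$. The element $\ff1^3\ff2^3\ff1^5u$ of $B(\infty)$ has $1$-string $(3,3,5,0,\dots)$ and $2$-string $(1,5,2,3,0,\dots)$. Hence $g_1=(3,2,3,0,\dots)$ and $g_2=(1,2,0,\dots)$, and the element is balanced.
\end{eg}

\begin{lemma}\label{determine}
If two balanced elements $b,b'$, possibly of different crystals, have the same $1$-string, then they have the same $2$-string, and vice versa.
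\end{lemma}

\begin{proof}
Let $i(k)$ be $1$ for odd $k$ and $2$ for even $k$. For $b$, put $F_k=m_{i(k)}(k)$ and $G_k=m_{i(k+1)}(k)$. Then $F$ carries the same information as the $1$-string, and $G$ the same information as the $2$-string. With $i=i(k)$, the two entries in \eqref{bal} are
\[\rho_j(k)(F_k-G_{k-1})-(F_{k+1}-G_k)\qquad\text{and}\qquad\rho_i(k)(G_k-F_{k-1})-(G_{k+1}-F_k).\]
Define $F',G'$ from $b'$ in the same way, assume $F=F'$, and let $D_k=G_k-G'_k$. One of the two entries is zero for $b$, and both are non-negative for $b'$. So for each $k\gs1$,
\begin{equation}\label{alt}
D_k\ls\rho_{i(k+1)}(k)\,D_{k-1}\qquad\text{or}\qquad\rho_{i(k)}(k)\,D_k\ls D_{k+1}.
\end{equation}
If $k$ is large, or if $\rho_1(k)=\rho_2(k)=0$, then $g_1(k+1)=g_2(k+1)=0$ for both elements; this gives $G_k=F_{k+1}=G'_k$, so $D_k=0$. Also $D_0=0$. Writing $\gamma_k=\rho_{i(k+1)}(k)$, we may therefore define $\hat D_k=D_k/(\gamma_1\cdots\gamma_k)$ when $D_k\neq0$, and $\hat D_k=0$ otherwise.

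Suppose some $D_k$ is positive, and take the least $k$ at which $\hat D_k$ is maximal. The first inequality in \eqref{alt} would give $\hat D_{k-1}\gs\hat D_k$. The second would give $\hat D_{k+1}>\hat D_k$, because $\gamma_{k+1}=\rho_{i(k)}(k+1)<\rho_{i(k)}(k)$. Both are impossible, so $D\ls0$. Exchanging $b$ and $b'$ gives $D=0$, and exchanging the colours gives the converse.
\end{proof}

\begin{propn}\label{compare}
Suppose $C,C'$ are both semi-normal or both of Verma type, and that $b_0\in C$ and $b_0'\in C'$ are good sources of the same weight. Then their components are isomorphic.
\end{propn}

\begin{proof}
A descendant $b$ of $b_0$ with $i$-string $(n_1,n_2,\dots)$ equals $\ff i^{n_1}\ff j^{n_2}\cdots b_0$. So it is determined by either of its strings, and $\ee ib$ is either $0$ or another descendant. Thus the descendants of $b_0$ make up its whole component. The same applies to $b_0'$.

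For $b,b'$ in the two components, write $b\sim b'$ if they have the same $1$-string, or equivalently (by Lemma \ref{determine}) the same $2$-string. No element is related to more than one other. Related elements have the same weight and the same $\ep_i$, hence the same $\phi_i$. So each of $\ee i,\ff i$ kills both of them or neither. In the latter case it changes only the first term of the $i$-string, by the same amount for each, and so it preserves $\sim$. As $b_0\sim b_0'$, the relation is an isomorphism.
\end{proof}

\section{Some rank 2 crystals}\label{biosec}

\subsection{Weighted biorders}

The next definition is that of \cite[\S5.1]{fay}, except that we permit infinite sets. The operators that we attach to it are different from those in \cite{fay}.

\begin{defn}
A \emph{biorder} is a set $S=S_1\sqcup S_2$ with total orders $>_1$ and $>_2$, each making $S$ isomorphic to a subset of $\bbz$, such that $s>_1t>_2s$ can happen only for $s\in S_2$ and $t\in S_1$.
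\end{defn}

Write $s\gg t$, and say that $s$ \emph{precedes} $t$, if $s>_1t$ and $s>_2t$. The words `first', `last' and `initial segment' refer to this partial order, which is total on each $S_i$. Distinct elements are \emph{tied} if neither precedes the other. For $s\in S_i$ and $t\in S_j$, the axiom shows that $t>_is$ if and only if $t$ precedes $s$ or is tied to $s$. Each element is tied to only finitely many others, since these have the same colour and are bounded above in one order and below in the other. By transitivity, if $s\in S_i$ is tied to $t$ and $r\in S_i$, then
\begin{equation}\label{tie}
r\gg t\quad\Longrightarrow\quad r\gg s\quad\Longrightarrow\quad r\gg t\text{ or $r$ is tied to $t$}.
\end{equation}

A \emph{weighting} of $S$ consists of an integer $\kappa_s\gs0$ for each $s\in S$, and an integer $w(s,t)$ for each ordered pair of tied elements. For the remaining pairs with $s\in S_i$ and $t\in S_j$, we put $w(s,t)=a_i$ if $t\gg s$ and $w(s,t)=0$ if $s\gg t$.

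A \emph{configuration} is a finitely supported function $x:S\to\bbz$; the zero function is written $\zero$. The \emph{height} of $s\in S_i$ in $x$ is
\[\sigma_s(x)=x_s+2\sum_{r\in S_i,\ r\gg s}x_r-\sum_{t\in S_j}w(s,t)x_t-\kappa_s.\]
For fixed $x$ the heights are bounded above, and $\sigma_s(x)>0$ only if $r\gs_is$ for some $r$ in the support of $x$. So we can make the following definitions. Let $\ep_i(x)$ be the maximum of $0$ and the heights of the elements of $S_i$. If $\ep_i(x)>0$, obtain $\ee ix$ by subtracting $1$ at the first element of $S_i$ of height $\ep_i(x)$. If there is a last element of $S_i$ of height $\ep_i(x)$, obtain $\ff ix$ by adding $1$ there. In the remaining cases the operators give $0$.

The formula in the next lemma is a discrete form of the Pitman transform of \cite{bbo}.

\begin{lemma}\label{pitman}
If $\ff ix\neq0$, then $\ee i\ff ix=x$. The operator $\ee i$ can be applied to $x$ exactly $\ep_i(x)$ times, and for $s\in S_i$ the result $E_ix$ satisfies
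\[\sum_{r}\big(x_r-(E_ix)_r\big)=\max\Big\{0,\ \max_r\sigma_r(x)\Big\},\]
where $r$ runs over $s$ and the elements of $S_i$ preceding it.
\end{lemma}

\begin{proof}
Adding $1$ at $s_0\in S_i$ leaves the heights of earlier elements of $S_i$ alone, raises that of $s_0$ by $1$, and raises those of later elements by $2$. This gives the first claim. It also shows that when $\ee i$ acts at $s_0$, the right-hand side of the formula is unchanged for $s\gg s_0$, and drops from $\ep_i(x)$ to $\ep_i(x)-1$ for all other $s\in S_i$. The rest follows by induction on $\ep_i(x)$.
\end{proof}

In view of this lemma, we may speak of the ascents of a configuration, and of balanced configurations.

\begin{defn}
A weighted biorder is \emph{admissible} if it has no ties, or if there are real numbers $\theta_1,\theta_2>0$ such that:
\begin{itemize}
\item[A1.] $2\theta_j\ls a_i\theta_i$ for $i=1,2$;
\item[A2.] whenever $s\in S_1$ and $t\in S_2$ are tied, no variable $x_r$ has a positive coefficient in $\theta_1\sigma_s(x)+\theta_2\sigma_t(x)$.
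\end{itemize}
\end{defn}

Condition A1 forces $a_1a_2\gs4$, so by Lemma \ref{rho} it implies
\begin{equation}\label{theta}
\theta_j\ls\rho_i(k)\theta_i\qquad\text{for all }i,k.
\end{equation}
Since $\kappa_s,\kappa_t\gs0$, condition A2 implies that for tied $s\in S_i$ and $t\in S_j$,
\begin{equation}\label{level}
\theta_i\sigma_s(x)+\theta_j\sigma_t(x)\ls0,
\end{equation}
provided that all the variables occurring in $\sigma_s$ or $\sigma_t$ take non-negative values.

\subsection{The two ascents of a configuration}

\begin{propn}\label{key}
Let $S$ be an admissible weighted biorder, and suppose that one of the two ascents of a configuration $x$ consists of non-negative configurations. Then so does the other. The two ascents are eventually constant with the same final value, and $x$ is balanced.
\end{propn}

\begin{proof}
For $k\gs0$, let $x^k$ be the configuration which, for each $i$, agrees on $S_i$ with $E_iE_jE_i\cdots x$ (with $k$ factors). Put $x^{-1}=x^0=x$. Since $E_i$ changes only the values on $S_i$, for $k\gs0$
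\begin{equation}\label{mix}
E_iE_jE_i\cdots x\ \text{ (with $k$ factors) agrees with $x^k$ on $S_i$ and with $x^{k-1}$ on $S_j$.}
\end{equation}
For $k\gs0$ let $d^k=x^{k-1}-x^k$, and call $s$ \emph{$k$-active} if $d^k_s>0$. For $s\in S_i$, define
\[U^k_s=\sum_{r\in S_i,\ r\gg s}d^k_r,\qquad V^k_s=\sum_{t\in S_j,\ t\gg s}d^k_t,\qquad\eta^k_s=\sigma_s(x^k)+U^k_s.\]

We begin with two recursions. The restriction of $x^{k+1}$ to $S_i$ is found by applying $E_i$ to the configuration which is $x^{k-1}$ on $S_i$ and $x^k$ on $S_j$. In that configuration, $s\in S_i$ has height $\eta^k_s+U^k_s+d^k_s$, and $E_i$ subtracts $d^k_s+d^{k+1}_s$ at $s$. Lemma \ref{pitman} therefore gives
\[U^k_s+U^{k+1}_s+d^k_s+d^{k+1}_s=\max\big\{U^k_s+U^{k+1}_s,\ \ \eta^k_s+U^k_s+d^k_s\big\},\]
which simplifies to
\begin{equation}\label{rec1}
d^{k+1}_s=\max\big\{-d^k_s,\ \ \eta^k_s-U^{k+1}_s\big\}\qquad(k\gs0).
\end{equation}
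Comparing $\sigma_s(x^k)$ with $\sigma_s(x^{k-1})$, we also have
\begin{equation}\label{rec2}
\eta^k_s=\big(\eta^{k-1}_s-U^k_s-d^k_s\big)-U^{k-1}_s+\sum_{t\in S_j}w(s,t)d^k_t\qquad(k\gs1).
\end{equation}

We shall prove the following statements for all $k\gs1$.
\begin{itemize}
\item[$(\mathrm P_k)$] For each $s$, $d^k_s=\max\{0,\eta^{k-1}_s-U^k_s\}$.
\item[$(\mathrm Q_k)$] No two $k$-active elements are tied.
\item[$(\mathrm R_k)$] For each $s\in S_i$, $\eta^k_s\ls\rho_i(k)V^k_s$, with equality if $s$ is $k$-active.
\item[$(\mathrm N_k)$] The configuration $x^k$ is non-negative.
\end{itemize}
If $(\mathrm P_k)$ holds at every element of an initial segment $W$ of $S_i$, then for $s\in W$ we have $d^k_s\gs0$ and
\begin{equation}\label{p1}
\eta^{k-1}_s\ls U^k_s+d^k_s,\quad\text{with equality if $s$ is $k$-active.}
\end{equation}
Considering the last $k$-active element of $W$, if there is one, we deduce that
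\begin{equation}\label{p2}
\sum_{s\in W}d^k_s=\max\Big\{0,\ \max_{s\in W}\eta^{k-1}_s\Big\}.
\end{equation}

Statement $(\mathrm N_0)$ holds by hypothesis, and $(\mathrm P_1)$ is \eqref{rec1} with $k=0$. Fix $k\gs1$, and assume $(\mathrm P_1),\dots,(\mathrm P_k)$ and $(\mathrm N_{k-1})$, together with $(\mathrm Q_{k-1})$ and $(\mathrm R_{k-1})$ if $k\gs2$. We deduce $(\mathrm Q_k)$, $(\mathrm N_k)$, $(\mathrm R_k)$ and $(\mathrm P_{k+1})$ in six steps.

\step1 \emph{Suppose $k\gs2$ and $s\in S_i$ is $k$-active. Then there is a $(k-1)$-active element $t\in S_j$ with $t\gg s$, such that every $(k-1)$-active element of $S_i$ which precedes $s$ also precedes $t$.}

By $(\mathrm R_{k-1})$ and $(\mathrm P_k)$,
\[\rho_i(k-1)V^{k-1}_s\gs\eta^{k-1}_s>U^k_s\gs0.\]
So some $(k-1)$-active element of $S_j$ precedes $s$; let $t$ be the last. Suppose $r\in S_i$ is $(k-1)$-active and precedes $s$ but not $t$. Then $t\gg r$ by $(\mathrm Q_{k-1})$, so $V^{k-1}_r=V^{k-1}_s$. Now $(\mathrm R_{k-1})$ and \eqref{p1} give the contradiction
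\[\eta^{k-1}_r=\rho_i(k-1)V^{k-1}_s>U^k_s\gs U^k_r+d^k_r\gs\eta^{k-1}_r.\]

\step2 \emph{Statement $(\mathrm Q_k)$ holds.}

A $1$-active element has positive height in $x$, so $(\mathrm Q_1)$ follows from \eqref{level}. Suppose $k\gs2$, and that $s\in S_i$ and $s'\in S_j$ are tied and $k$-active. Let $t\in S_j$ and $t'\in S_i$ be the elements provided by Step 1 for $s$ and $s'$ respectively. We have $t'\gg s'$, so $t'\gg s$ by \eqref{tie}, and hence $t'\gg t$ by the choice of $t$. Symmetrically $t\gg t'$, which is absurd.

\step3 \emph{Statement $(\mathrm R_k)$ holds at every $s\in S_i$ which is not tied to a $k$-active element. In particular, it holds at every $k$-active element.}

For such an $s$, the last sum in \eqref{rec2} equals $a_iV^k_s$. So by \eqref{p1},
\begin{equation}\label{s3}
\eta^k_s\ls a_iV^k_s-U^{k-1}_s,\quad\text{with equality if $s$ is $k$-active.}
\end{equation}
This settles the case $k=1$, so assume $k\gs2$. If $\rho_1(k-1)=\rho_2(k-1)=0$, then $(\mathrm R_{k-1})$ and $(\mathrm P_k)$ give $d^k=\zero$, and \eqref{s3} gives $\eta^k_s\ls0$, as required. Otherwise $\rho_i(k)=a_i-1/\rho_j(k-1)$, and it is enough to show that
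\[V^k_s\ls\rho_j(k-1)U^{k-1}_s,\quad\text{with equality if $s$ is $k$-active.}\]
By \eqref{p2}, $V^k_s$ is the maximum of $0$ and the numbers $\eta^{k-1}_t$ for $t\in S_j$ with $t\gg s$. Each such $t$ satisfies
\[\eta^{k-1}_t\ls\rho_j(k-1)V^{k-1}_t\ls\rho_j(k-1)U^{k-1}_s.\]
If $s$ is $k$-active, then both inequalities are equalities for the element $t$ in Step 1.

\step4 \emph{Suppose $s\in S_i$ is tied to a $k$-active element, and let $t$ be the first such element. If \eqref{level} holds for $s,t$ in the configuration $x^k$, then $(\mathrm R_k)$ holds at $s$.}

By $(\mathrm Q_k)$, the element $s$ is not $k$-active, so we need only the inequality. No element tied to $t$ is $k$-active, so \eqref{tie} gives $V^k_t=U^k_s$. No element which is tied to $s$ and precedes $t$ is $k$-active, so \eqref{tie} also gives $U^k_t=V^k_s$. Step 3 shows that $\eta^k_t=\rho_j(k)U^k_s$. Hence \eqref{level} reads
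\[\theta_i\big(\eta^k_s-U^k_s\big)+\theta_j\big(\rho_j(k)U^k_s-V^k_s\big)\ls0.\]
Using \eqref{theta} twice, we obtain $\theta_i\eta^k_s\ls\theta_jV^k_s\ls\theta_i\rho_i(k)V^k_s$.

\step5 \emph{If $(\mathrm R_k)$ holds throughout an initial segment $W$ of $S_i$, then so does $(\mathrm P_{k+1})$.}

By \eqref{rec1}, $(\mathrm P_{k+1})$ can fail only at $k$-active elements, and there are finitely many of these. Let $s\in W$ be the first at which it fails. Applying \eqref{p2} (with $k+1$ for $k$) to the elements $r\in S_i$ preceding $s$, and then $(\mathrm R_k)$, we get
\[U^{k+1}_s=\max\Big\{0,\ \max_r\eta^k_r\Big\}\ls\rho_i(k)V^k_s=\eta^k_s.\]
But then \eqref{rec1} shows that $(\mathrm P_{k+1})$ holds at $s$ after all.

\step6 \emph{Statements $(\mathrm N_k)$, $(\mathrm R_k)$ and $(\mathrm P_{k+1})$ hold.}

By the hypothesis on $x$ and \eqref{mix}, we can name the colours so that $x^k$ is non-negative on $S_j$ and $x^{k+1}$ is non-negative on $S_i$. Suppose $(\mathrm N_k)$ is false, and let $s_0\in S_i$ be the first element with $x^k_{s_0}<0$. It is $k$-active, by $(\mathrm N_{k-1})$.

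Suppose $s\in S_i$ precedes $s_0$ and is tied to a $k$-active element $t$. Then $t$ is not tied to $s_0$, by $(\mathrm Q_k)$; and we cannot have $s_0\gg t$, since this would give $s\gg t$. So $t\gg s_0$. It follows that each variable occurring in $\sigma_s$ or $\sigma_t$ is indexed either by an element of $S_j$ or by an element of $S_i$ preceding $s_0$. Hence \eqref{level} holds for $s,t$ in $x^k$. Steps 3 and 4 now give $(\mathrm R_k)$ on the initial segment of $S_i$ ending at $s_0$, and Step 5 gives $d^{k+1}_{s_0}\gs0$. So $x^{k+1}_{s_0}\ls x^k_{s_0}<0$, a contradiction.

This proves $(\mathrm N_k)$. Thus \eqref{level} holds in $x^k$ for all tied pairs, and Steps 3--5 give $(\mathrm R_k)$ and $(\mathrm P_{k+1})$ everywhere.

\medskip
The induction is now complete. We have $x^0\gs x^1\gs\dots\gs\zero$ pointwise, so the sequence $(x^k)$ is eventually constant. By \eqref{mix}, both ascents are non-negative and reach its final value. The numbers $g_i(k)=\sum_{s\in S_i}d^k_s$ are non-negative and vanish for large $k$. By \eqref{p2} and $(\mathrm R_k)$,
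\[g_i(k+1)=\max\Big\{0,\ \max_{s\in S_i}\eta^k_s\Big\}\ls\rho_i(k)g_j(k).\]
If there are no $k$-active elements, both sides are zero. Otherwise $(\mathrm Q_k)$ shows that there is a last $k$-active element, say $s\in S_i$. Then $V^k_s=g_j(k)$, so $(\mathrm R_k)$ gives equality for this colour $i$. Hence $x$ is balanced.
\end{proof}

\subsection{Recognising regular components}

Applying Proposition \ref{key} to a biorder without ties, we obtain our recognition theorem.

\begin{thm}\label{recog}
Let $C$ be a rank $2$ crystal which is semi-normal or of Verma type. The component of a source $b_0\in C$ is regular if and only if $b_0$ is good.
\end{thm}

\begin{proof}
By Proposition \ref{compare}, we need only show that the sources of $B(\infty)\otimes T_\la$ and $B(\la)$ are good. Take $\iota=(1,2,1,2,\dots)$. Let $S=\{1,2,3,\dots\}$ with $n\in S_{i_n}$, let both orders be the usual one, and let $\kappa=0$. The configurations for $S$, with their operators $\ee i$, are then exactly the elements of $Z_\iota$. By Theorem \ref{embed} and Proposition \ref{key}, each element of $B(\infty)$ is balanced, and its ascents reach a source, which must be $u$. Tensoring with $T_\la$ does not affect the operators $\ee i$, and Theorem \ref{proj} transfers the result to $B(\la)$.
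\end{proof}

We can now show that admissible biorders give regular crystals.

\begin{thm}\label{biorder}
Let $S$ be an admissible weighted biorder, and let $C$ be a rank $2$ crystal which is semi-normal or of Verma type. Suppose $\psi$ is a map from the set of configurations for $S$ to $C$ which commutes with the operators $\ee i,\ff i$ (where $\psi(0)$ is read as $0$). Then $\psi(\zero)$ is a source, and its component is regular.
\end{thm}

\begin{proof}
Since each $\kappa_s$ is non-negative, $\zero$ and $\psi(\zero)$ are sources. We claim that every descendant $x$ of $\zero$ is balanced, and that both its ascents are non-negative and reach $\zero$. This is clear for $\zero$. Suppose $x=\ff ix'$, where the claim holds for $x'$. Then $x$ is non-negative, and $E_ix=E_ix'$ by Lemma \ref{pitman}. So the $i$-ascent of $x$ is non-negative and reaches $\zero$, and Proposition \ref{key} gives the claim for $x$.

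The map $\psi$ takes ascents to ascents and preserves strings, and each descendant of $\psi(\zero)$ is the image of a descendant of $\zero$. So $\psi(\zero)$ is good, and Theorem \ref{recog} applies.
\end{proof}

\section{The conditions are sufficient}\label{suffsec}

We return to an arbitrary index set $I$. When discussing a two-element subset $J$, we call its elements $1,2$ and use the notation of Section \ref{biosec}.

\subsection{Monomial crystals}

Assume condition (3) of Theorem \ref{mainmon}; we prove (1). By Theorem \ref{rank2}, it is enough to take a source $M=\prod Y_i(n)^{y_i(n)}$ of $(\cm_c)_J$ and show that its component in $(\cm_c)_J$ is regular. If $a_1a_2=0$, then $c_{12}$ and $c_{21}$ play no part in the definitions, so we may suppose that their sum is $1$. Thus $c_{12}+c_{21}\gs1$ in all cases.

Let $S_i=\{i\}\times\bbz$. Order each $S_i$ by its second coordinate, and for $\{i,j\}=J$ extend this to a total order $>_i$ on $S$ by declaring
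\[(j,m)>_i(i,n)\quad\Longleftrightarrow\quad m+c_{ij}>n.\]
A failure of the biorder axiom would be a pair with $m+c_{ij}\ls n$ and $n+c_{ji}\ls m$, which would force $c_{12}+c_{21}\ls0$. So $S$ is a biorder. The elements $(i,n)$ and $(j,m)$ are tied exactly when $-c_{ji}<n-m<c_{ij}$, so there are ties only if $c_{12}+c_{21}\gs2$.

Put $w(s,t)=a_i$ whenever $s\in S_i$ is tied to $t$, and let $\kappa_{(i,n)}=\sum_{m>n}y_i(m)$. This is non-negative because $\ep_i(M)=0$. For a configuration $x$, define
\[\psi(x)=M\prod_{(i,n)\in S}A_i(n)^{-x_{(i,n)}}.\]
The sum over $m>n$ of the exponents of $Y_i(m)$ in $\psi(x)$ is
\[\kappa_{(i,n)}-x_{(i,n)}-2\sum_{m>n}x_{(i,m)}+a_i\sum_{m+c_{ij}>n}x_{(j,m)}\ =\ -\sigma_{(i,n)}(x).\]
Moreover, $\phi_i(\psi(x))=0$ exactly when the maxima in \S\ref{monsec} are attained for all $n\ll0$, that is, when $S_i$ has no last element of height $\ep_i(x)$. So $\psi$ commutes with $\ee i$ and $\ff i$ for $i\in J$.

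It remains to check admissibility when there are ties. In that case condition (3) gives $a_1a_2\gs4$, so A1 holds with $\theta_1=\sqrt{a_2}$ and $\theta_2=\sqrt{a_1}$. Suppose $s\in S_i$ and $t\in S_j$ are tied, and let $r\in S_i$. The coefficient of $x_r$ in $\sigma_t$ is $0$ or $-a_j$. Its coefficient in $\sigma_s$ is at most $2$, and is non-zero only if $r=s$ or $r\gg s$; by \eqref{tie}, its coefficient in $\sigma_t$ is then $-a_j$. So A2 follows from A1, and Theorem \ref{biorder} completes the proof.

\subsection{Lattice crystals}

Assume that every pair satisfies L1 or L2. Choose a sequence $\iota$ as in \S\ref{binf}, and let $C=Z_\iota\otimes B_\ell$. The tensor product rule shows that $C$ is of Verma type, and describes its operators as follows. Give $z\otimes v(\beta)$ one extra position $*_i$ of each colour $i$, lying below all the positions $1,2,\dots$ and having height
\[\ell_i(\beta)+\sum_na_{ii_n}z_n.\]
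Then $\ee i$ and $\ff i$ select a position by the rule in \S\ref{binf}, and act on $v(\beta)$ if they select $*_i$.

Let $z\otimes v(\beta)$ be a source of $C_J$, and write $p=\ell_1(\alpha_2)$ and $q=\ell_2(\alpha_1)$. Let $S$ consist of $*_1,*_2$ and the integers $n$ with $i_n\in J$, coloured in the obvious way. In both orders, the integers are arranged as usual and precede $*_1$ and $*_2$. We complete the definition as follows.
\begin{itemize}
\item If $(p,q)=(a_1,0)$, let $*_2\gg*_1$.
\item Otherwise, if $(p,q)=(0,a_2)$, let $*_1\gg*_2$.
\item If L2 holds, let $*_2>_1*_1>_2*_2$, with $w(*_1,*_2)=p$ and $w(*_2,*_1)=q$.
\end{itemize}
Let $-\kappa_s$ be the height of the position $s$ in $z\otimes v(\beta)$; then $\kappa_s\gs0$, as this element is a source of $C_J$. Define $\psi(x)$ by adding $x_n$ to $z_n$ for each integer $n\in S$, and subtracting $x_{*_1}\alpha_1+x_{*_2}\alpha_2$ from $\beta$. The height of $s$ in $\psi(x)$ is then $\sigma_s(x)$, so $\psi$ commutes with $\ee i,\ff i$ for $i\in J$.

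There is a tie only in case L2. Then $a_1a_2\gs4$, $a_1q\gs2$ and $a_2p\gs2$, and in particular $p,q\gs1$. So we can choose $\theta_1,\theta_2>0$ with
\[\max\Big\{\frac2{a_1},\frac1p\Big\}\ls\frac{\theta_1}{\theta_2}\ls\min\Big\{\frac{a_2}2,\,q\Big\}.\]
This gives A1. The coefficients in $\theta_1\sigma_{*_1}+\theta_2\sigma_{*_2}$ are
\[2\theta_1-a_2\theta_2,\qquad2\theta_2-a_1\theta_1,\qquad\theta_1-q\theta_2,\qquad\theta_2-p\theta_1,\]
so A2 holds too.

By Theorems \ref{biorder} and \ref{rank2}, the component of the source $u\otimes v(0)$ in $C$ is isomorphic to $B(\infty)$. By Theorem \ref{embed} it is contained in $B(\infty)\otimes B_\ell$, so $\ell$ is valid.

\section{The conditions are necessary}\label{necsec}

Fix $i\neq j$, and write $a=-a_{ij}$ and $b=-a_{ji}$. In this section only the operators of colours $i$ and $j$ are used, and `descendant' refers to these. If $ab\ls3$, then the descendants of the source of $B(\la)$ form the crystal of a finite-dimensional irreducible module for a rank $2$ subalgebra. So they have a common descendant, namely the element of lowest weight.

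\subsection{Monomial crystals}

In Theorem \ref{mainmon}, it is clear that (1) implies (2). We complete the proof by showing that (2) implies (3), so assume (2) and suppose $ab\gs1$. The substitution $Y_j(n)\mapsto Y_j(n+m)$ is an isomorphism from $\cm_c$ to a monomial crystal with parameters $c_{ij}-m$ and $c_{ji}+m$. We may therefore give $c_{ij}$ any value we like, keeping $c_{ij}+c_{ji}$ fixed. Let $M=Y_i(0)Y_j(0)$.

First suppose $c_{ij}+c_{ji}\ls0$, and arrange that $c_{ij}=0$, so that $c_{ji}\ls0$. Then
\[\ff i\ff jM=A_i(0)^{-1}A_j(0)^{-1}M=\ff j\ff iM.\]
But the weight $\La_i+\La_j-\alpha_i-\alpha_j$ has multiplicity $2$ in $B(\La_i+\La_j)$, so these elements should be different.

Now suppose $c_{ij}+c_{ji}\gs2$ and $ab\ls3$. We may assume that $a=1$ and $c_{ij}=1$, so that $c_{ji}\gs1$. A descendant of $M$ has the form $M\prod_nA_i(n)^{-x_n}A_j(n)^{-x'_n}$ with $x_n,x'_n\gs0$, and its exponents are
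\[y_i(n)=\delta_{n0}-x_n-x_{n-1}+x'_{n-1},\qquad y_j(n)=\delta_{n0}-x'_n-x'_{n-1}+bx_{n-c_{ji}}.\]
These equations determine the $x_n$ and $x'_n$ from the monomial, by recursion on $n$. Recall that $\ff i$ can increase $x_n$ only when $y_i(n)>0$, and $\ff j$ can increase $x'_n$ only when $y_j(n)>0$. So every descendant has $x_n=x'_n=0$ for $n<0$, and therefore $x'_0\ls1$. A descendant of $\ff iM$ has $x_0\gs1$, and hence $y_i(1)\ls0$; so $x_1=0$ for all such descendants. On the other hand $\ff i\ff jM$ has $x_1=1$, so all its descendants have $x_1\gs1$. Thus $\ff iM$ and $\ff i\ff jM$ have no common descendant, a contradiction. This finishes the proof of Theorem \ref{mainmon}.

\subsection{Lattice crystals}

Suppose $\ell$ is valid, with embedding $\Psi$. Put $p=\ell_i(\alpha_j)$ and $q=\ell_j(\alpha_i)$, and abbreviate $v(-x\alpha_i-y\alpha_j)$ to $[x,y]$. Then
\[\ep_i([x,y])=x-py,\qquad\ep_j([x,y])=y-qx,\qquad\phi_i([x,y])=-x+(a-p)y.\]
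Calculating in $Z_\iota$ with $\iota=(i,j,i,\dots)$, we find that $\ff j^m\ff i^nu=(n,m,0,\dots)$, so
\begin{equation}\label{known}
\ep_i(\ff j^m\ff i^nu)=\max\{0,n-am\}.
\end{equation}
The corresponding formula holds with $i$ and $j$ exchanged.

We have $\Psi(\ff i^nu)=u\otimes[n,0]$ and $\ep_j(\ff iu)=0$, so $q\gs0$. If $q=0$, then $\Psi(\ff j\ff i^nu)=u\otimes[n,1]$, and comparing with \eqref{known} for large $n$ gives $p=a$. Similarly $p\gs0$, and $p=0$ implies $q=b$. So either L1 holds or $p,q\gs1$. We assume the latter, and exclude the two ways in which L2 could fail.

\begin{lemma}
If $p,q\gs1$, then $ab\gs4$.
\end{lemma}

\begin{proof}
Suppose $ab\ls3$; we may assume $a\ls1$, so that $\phi_i([x,y])\ls-x$ for $y\gs0$. Let $\la=\La_i+q\La_j$, and consider any sequence of operators $\ff i,\ff j$ leading from the source of $B(\la)$ to its lowest descendant. Apply the same sequence to $u$. By Theorem \ref{proj} the result does not depend on the sequence chosen; write its image under $\Psi$ as $z\otimes[x,y]$.

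By Theorem \ref{proj} again, $\ff i$ is only ever applied to elements with $\phi_i\gs0$. So by \eqref{right} it can act on the right factor only when the first coordinate of that factor is $0$. Hence this coordinate never exceeds $1$.

We can choose the sequence to begin with $\ff j^q$, which produces $u\otimes[0,q]$. From then on the right factor has $\ep_j\gs0$, so $\ff j$ acts on the left factor only when that factor has $\phi_j>0$. It follows that $\pi_{N\La_i}(z)\neq0$ for large $N$.

We can also choose the sequence to begin with $\ff i$ and then $\ff j$, which produces $\ff ju\otimes[1,0]$. So $z$ is a descendant of $\ff ju$, and $\pi_{N\La_i}(z)=0$ for all $N$. This is a contradiction.
\end{proof}

\begin{lemma}
If $p,q\gs1$, then $aq\gs2$ and $bp\gs2$.
\end{lemma}

\begin{proof}
By the previous lemma $a,b\gs1$, so by symmetry it is enough to exclude $a=q=1$. In that case, consider $z=\ff i^2\ff j^{b+1}\ff i^bu$. In $Z_\iota$ this is the sequence $(b+1,b+1,1,0,\dots)$, so $\ep_j(z)=1$.

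The tensor product rule gives $\Psi(\ff j^{b+1}\ff i^bu)=\ff j^bu\otimes[b,1]$. Since $\phi_i(\ff j^bu)=b$ and $\ep_i([b,1])=b-p$, we get
\[\Psi(z)=\begin{cases}\ff i\ff j^bu\otimes[b+1,1]&(p=1)\\\ff i^2\ff j^bu\otimes[b,1]&(p\gs2).\end{cases}\]
In both cases the left factor has $\ep_j=0$, by \eqref{known}. The other term in the formula for $\ep_j$ of a tensor product is $0$ in the first case and $1-b$ in the second. So $\ep_j(\Psi(z))=0$, a contradiction.
\end{proof}

This finishes the proof of Theorem \ref{mainlat}.

\medskip
We close with a special case. For each $i$, Kashiwara \cite{k93} constructed a strict embedding $B(\infty)\to B(\infty)\otimes B_i$, where $B_i$ is the elementary crystal of colour $i$. The right factor of the image of $z$ has weight $-\ep_i^*(z)\alpha_i$ and has $\phi_i=-\ep_i^*(z)$, where $\ep_i^*(z)=\ep_i(z^*)$ and $*$ is Kashiwara's involution. Our theorem gives a version which treats all the colours at once.

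\begin{cory}
Let $\ell_i(\alpha_j)=-a_{ij}$ for all $i\neq j$. Then $\ell$ is valid if and only if no product $a_{ij}a_{ji}$ with $i\neq j$ equals $1$, $2$ or $3$. In that case, the right factor of the image of $z\in B(\infty)$ is $v\big(-\sum_i\ep_i^*(z)\alpha_i\big)$.
\end{cory}

\begin{proof}
The first statement is immediate from Theorem \ref{mainlat}. Write the right factor as $v(-\sum_ix_i\alpha_i)$; for this $\ell$ it has $\phi_i=-x_i$. By \eqref{right}, the operator $\ff i$ increases $x_i$ by $1$ if $\phi_i(z)=-x_i$ and fixes it otherwise, while the other operators $\ff j$ fix $x_i$. Applying \eqref{right} to Kashiwara's embedding gives the same rule for $\ep_i^*$. Both functions vanish at $u$, so they are equal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bdkt} P.~Baumann, T.~Dunlap, J.~Kamnitzer \& P.~Tingley, `Rank 2 affine MV polytopes', \emph{Represent.\ Theory} \textbf{17} (2013), 442--468.

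\bibitem{bbo} P.~Biane, P.~Bougerol \& N.~O'Connell, `Littelmann paths and Brownian paths', \emph{Duke Math.\ J.} \textbf{130} (2005), 127--167.

\bibitem{dkk} V.~Danilov, A.~Karzanov \& G.~Koshevoy, `Combinatorics of regular $A_2$-crystals', \emph{J.\ Algebra} \textbf{310} (2007), 218--234.

\bibitem{fay} M.~Fayers, `Partition models for the crystal of the basic $U_q(\widehat{\mathfrak{sl}}_n)$-module', \emph{J.\ Algebraic Combin.} \textbf{32} (2010), 339--370.

\bibitem{kkm} S.-J.~Kang, M.~Kashiwara \& K.~Misra, `Crystal bases of Verma modules for quantum affine Lie algebras', \emph{Compositio Math.} \textbf{92} (1994), 299--325.

\bibitem{kkmmnn} S.-J.~Kang, M.~Kashiwara, K.~Misra, T.~Miwa, T.~Nakashima \& A.~Nakayashiki, `Affine crystals and vertex models', \emph{Internat.\ J.\ Modern Phys.\ A} \textbf{7}, Suppl.\ 1A (1992), 449--484.

\bibitem{k91} M.~Kashiwara, `On crystal bases of the $q$-analogue of universal enveloping algebras', \emph{Duke Math.\ J.} \textbf{63} (1991), 465--516.

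\bibitem{k93} M.~Kashiwara, `The crystal base and Littelmann's refined Demazure character formula', \emph{Duke Math.\ J.} \textbf{71} (1993), 839--858.

\bibitem{kreal} M.~Kashiwara, `Realizations of crystals', \emph{Contemp.\ Math.} \textbf{325} (2003), 133--139; arXiv:math/0202268.

\bibitem{lit} P.~Littelmann, `Cones, crystals, and patterns', \emph{Transform.\ Groups} \textbf{3} (1998), 145--179.

\bibitem{nak} H.~Nakajima, `$t$-analogs of $q$-characters of quantum affine algebras of type $A_n$, $D_n$', \emph{Contemp.\ Math.} \textbf{325} (2003), 141--160.

\bibitem{nz} T.~Nakashima \& A.~Zelevinsky, `Polyhedral realizations of crystal bases for quantized Kac--Moody algebras', \emph{Adv.\ Math.} \textbf{131} (1997), 253--278.

\bibitem{st} S.~Sam \& P.~Tingley, `Combinatorial realizations of crystals via torus actions on quiver varieties', \emph{J.\ Algebraic Combin.} \textbf{39} (2014), 271--300.

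\bibitem{stem} J.~Stembridge, `A local characterization of simply-laced crystals', \emph{Trans.\ Amer.\ Math.\ Soc.} \textbf{355} (2003), 4807--4823.

\bibitem{ting} P.~Tingley, `Monomial crystals and partition crystals', \emph{SIGMA} \textbf{6} (2010), paper 035.

\end{thebibliography}

\end{document}
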